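\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\exc}{\operatorname{ex}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\Ct}{\widetilde C}

\title{Cuckoo Insertion in Linear Time up to the Last Feasible Item}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In cuckoo hashing each item may be stored in one of $k\ge3$ random locations of a table of size $n$. The known linear bounds on the time needed to fill such a table, including the bound of Khosla and Anand for local search allocation, require the load to stay a fixed distance $\eps$ below the threshold $c_k^*$, and their constants depend on $\eps$. We remove this restriction. We give an online insertion algorithm that accepts items until the first one for which no allocation exists, and whose total running time is $O(n)$ with high probability and in expectation. The constant depends on $k$ alone. For local search allocation itself we prove a bound of $O(n\log(1/\eps))$ moves, and of $O(n\log n)$ moves up to the last feasible item.

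As a corollary, a maximum matching in a random $k$-left regular bipartite graph can be found in linear time at every bounded density, whether below, at or above the threshold.
\end{abstract}

\section{Introduction}

A cuckoo hash table~\cite{PR,FPSS} consists of $n$ locations, each with room for one item. Every item is hashed to $k$ locations, its \emph{choices}, and must be stored in one of them. A lookup therefore inspects only $k$ locations. The price is paid at insertion, when a new item may have to displace an old one, which may displace another, and so on. Throughout, $k\ge3$ is fixed and the hash functions are fully random. Thus the items $x_1,x_2,\dots$ are independent, uniformly random $k$-tuples of locations.

An \emph{allocation} stores a set of items in distinct locations, each item in one of its choices. Following~\cite{KA}, we describe it by its \emph{allocation graph}. The vertices are the locations, and there is an arc $(v,u)$ if $v$ holds an item that has also chosen $u\ne v$. A vertex that holds no item is \emph{free}. A new item can be accommodated exactly when a directed path leads from one of its choices to a free vertex, and it is inserted by shifting items along such a path.

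Let $m^*$ be the largest $m$ for which $x_1,\dots,x_m$ have an allocation. Its asymptotic value is known.

\begin{theorem}[\cite{DGMMPR,FP,FM}]\label{thm:threshold}
Let $\xi^*$ be the positive solution of
\begin{equation}\label{eq:xi}
k=\frac{\xi(e^\xi-1)}{e^\xi-1-\xi},\qquad\text{and let}\qquad c_k^*=\frac{\xi^*}{k(1-e^{-\xi^*})^{k-1}} .
\end{equation}
Then $c_k^*<1$, and $m^*/n\to c_k^*$ in probability.
\end{theorem}

Khosla~\cite{K13} and Khosla and Anand~\cite{KA} introduced \emph{local search allocation} (LSA), which steers the displacements by integer labels on the vertices. Their main theorem says that, for every fixed $\eps>0$, LSA allocates $(1-\eps)c_k^*n$ items in time $O(n)$, with probability $1-O(1/n)$ and in expectation. The constant depends on $\eps$, and the theorem says nothing when $\eps\to0$. That regime is the difficult one: a constant fraction of the new items then compete for only about $\eps n$ usable places. We ask how the cost depends on $\eps$, and whether it needs to depend on $\eps$ at all.

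\subsection{More on Related Work}

Breadth first insertion was analysed by Fotakis et al.~\cite{FPSS}. For random walk insertion, polylogarithmic bounds were proved in~\cite{FMM,FPS}, and Walzer~\cite{W} obtained constant expected time below the peeling threshold. The strongest result for fixed $k$ is due to Bell and Frieze~\cite{BF}. They show that both methods take $O(1)$ expected time per insertion, for every $k\ge3$ and every fixed load $c<c_k^*$. Their constant also depends on $c$.

Another line of work lets the number of choices grow as the table fills. Kuszmaul and Mitzenmacher~\cite{KM} reach load $1-\beta$ with $\lceil\ln\beta^{-1}+\alpha\rceil$ choices and expected insertion time $O(1/\beta)$, for any constant $\alpha>0$ and sufficiently small $\beta\ge n^{-1/4}$. Krapivin and Kuszmaul~\cite{KK} achieve time $O(\log\beta^{-1})$ per operation with a different table design. Neither result concerns loads that tend to $c_k^*$ for a fixed $k$.

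An allocation is a bipartite matching, so general matching algorithms apply at every load. Offline, almost-linear time flow algorithms~\cite{vdB} take time $n^{1+o(1)}$. Online, shortest augmenting paths move $O(n\log^2n)$ items in total~\cite{BHR}, not counting the time to find the paths, and the algorithm of~\cite{BLSZ} takes total time $O(n^{3/2})$. In the random graph $G(n,c/n)$ with $c$ a large constant, shortest augmenting paths have logarithmic length~\cite{BMST}, and a maximum matching can be found in linear expected time~\cite{CFM}. We know of no earlier linear bound for cuckoo hashing, online or offline, that holds uniformly up to the threshold.

\paragraph{Notations.}
We write $c^*=c_k^*$, and $H_m$ for the hypergraph on the $n$ vertices whose edges are $x_1,\dots,x_m$. An item has $k$ \emph{positions}. Degrees count positions, so $\deg(Z)$ is the number of positions that lie in the vertex set $Z$. An item is \emph{inside} $S$ if all its choices lie in $S$. The number of such items is $e(S)$, and the \emph{slack} of $S$ is $\slk(S)=|S|-e(S)$. By Hall's theorem, an allocation exists if and only if no set has negative slack.

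In an allocation graph, $d(v)\in\{0,1,\dots,\infty\}$ is the distance from $v$ to the set of free vertices. For an item $x$ and an integer $t$ we put
\[
\mu(x)=\min_{v\in x}d(v),\qquad A_t=\{v: d(v)\ge t\},\qquad a_t=|A_t| .
\]
Time is measured on a word RAM, with hash values available in constant time. Logarithms are natural, and $n$ is large. The letter $K$ denotes a sufficiently large constant, not always the same one. Constants depend only on $k$, except in Corollary~\ref{cor:matching}.

\subsection{Our Contribution}

We propose \emph{two-sided allocation} (TSA). It keeps exact distance labels, but only up to a \emph{horizon} $D$. A new item searches forward until it meets a labelled vertex, and then follows the labels. The horizon is raised by one whenever the forward searches have used up a budget of about $n/D^2$ steps. The algorithm is deterministic and online, needs to know neither $c^*$ nor the number of items, and uses $O(n)$ words of auxiliary memory. Our main result is the following.

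\begin{theorem}\label{thm:main}
Let $k\ge3$. TSA allocates $x_1,\dots,x_{m^*}$ and then reports that $x_{m^*+1}$ cannot be inserted. Its total running time is $O(n)$ with probability $1-O(1/n)$ and in expectation, where the constants depend only on $k$. With probability $1-O(1/n)$, no insertion moves more than $O(\log n)$ items.
\end{theorem}

The bound on the total time is optimal, and it covers every number of items for which an allocation exists. The same analysis gives an explicit bound for the unmodified algorithm of~\cite{KA}, over the same range.

\begin{theorem}\label{thm:lsa}
Let $k\ge3$. With probability $1-O(n^{-3})$ the following holds for all $m\le m^*$ and all ways of breaking ties. LSA allocates $x_1,\dots,x_m$ with
\[
O\big(n\log(2/\eps)\big)\ \text{moves},\qquad\text{where}\quad \eps=\max\Big\{1-\frac{m}{c^*n},\ \frac1n\Big\}.
\]
\end{theorem}

We do not prove a matching lower bound for LSA.

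The proofs rest on a description of the distances in an arbitrary allocation near the threshold. There is a constant $q=q(k)$ such that about $(1-q)n$ vertices are close to a free vertex. Almost all the others have distance $O(\log(1/\eps))$, and this gives Theorem~\ref{thm:lsa}. The levels between the two groups are thin. We show that the budgets keep the horizon among these thin levels, where few vertices ever need a label, and this gives Theorem~\ref{thm:main}. The main structural step is an expansion property of the $2$-core that remains valid at the threshold itself (Lemma~\ref{lem:expansion}).

Several ingredients are borrowed. The label rule is that of LSA. Repairing labels up to a bounded depth is the technique of Even and Shiloach~\cite{ES}, and the monotonicity of distances under shortest augmentations goes back to Edmonds and Karp~\cite{EK}. Bounding distances through the slack of level sets follows~\cite{FPSS,FPS}. First moment calculations in the core are used in~\cite{FP,PS}. The size of the core and the number of peeling rounds are known~\cite{M,AM}; we derive them again because we need polynomial error terms.

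\section{Two-Sided Insertion and its Analysis}

We first recall LSA. All labels $L(v)$ start at $0$. In one \emph{move}, the item without a location goes to a choice $v$ of least label. Then $L(v)$ is reset to one plus the least label among the item's other choices, and the previous occupant of $v$, if any, is treated in the same way. A minimum over the empty set is $\infty$. Every move increases $L(v)$, and $L\le d$ holds after every move~\cite[Proposition~1]{KA}.

TSA maintains a horizon $D$, a budget $B$, and labels that satisfy, between insertions,
\begin{equation}\label{eq:inv}
L(v)=d(v)\ \text{ if } d(v)\le D,\qquad L(v)=\infty\ \text{ otherwise.}
\end{equation}
A vertex is \emph{labelled} if $L(v)$ is finite. Initially $D=0$, $B=n$ and all labels are $0$. Every vertex keeps a list of the stored items that have chosen it, and every item records its location. The vertices with an arc to $v$ can thus be listed in time $O(1+\deg v)$. The vertices of each finite label are kept in a doubly linked list. Items are inserted by Algorithm~\ref{alg:tsa}.

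\begin{algorithm}[ht]
\caption{InsertItem($x$)}\label{alg:tsa}
\begin{algorithmic}[1]
\LOOP
\STATE Search breadth first from the choices of $x$ until a labelled vertex is seen. Pay one unit of $B$ for each unlabelled vertex expanded, and break off if this cannot be paid.
\STATE If a labelled vertex was seen, leave the loop.
\STATE If the search ran out of vertices, \textbf{EXIT}. \hfill $\triangleright$ no allocation exists
\STATE $D\leftarrow D+1$ and $B\leftarrow\lceil n/(D+1)^2\rceil$.
\STATE Give label $D$ to every unlabelled vertex with an arc to a vertex of label $D-1$.
\STATE If there is no such vertex, \textbf{EXIT}. \hfill $\triangleright$ no allocation exists
\ENDLOOP
\STATE Let $P$ be the search path to the labelled vertex; if $x$ has labelled choices, let $P$ consist of one with least label. Extend $P$ along decreasing labels to a free vertex.
\STATE Put $x$ in the first vertex of $P$, and shift each displaced item one step along $P$.
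\STATE Let $Q$ be a list of the vertices of $P$.
\WHILE{$Q$ is not empty}
\STATE Remove a vertex $v$ from $Q$, and let $\ell\leftarrow1+\min\{L(u):(v,u)\text{ is an arc}\}$.
\IF{$\ell>L(v)$}
\STATE Set $L(v)\leftarrow\ell$ if $\ell\le D$, and $L(v)\leftarrow\infty$ otherwise.
\STATE Add to $Q$ every vertex with an arc to $v$.
\ENDIF
\ENDWHILE
\end{algorithmic}
\end{algorithm}

We first prove correctness and express the running time in terms of distances. We then bound the distances in the random instance, and finally prove the two theorems.

\subsection{Labels and the Running Time}

\begin{proposition}\label{prop:correct}
Algorithm~\ref{alg:tsa} exits if and only if $\mu(x)=\infty$. Otherwise it moves $\mu(x)+1$ items, decreases no distance, increases the distance of every vertex of $P$, and restores~\eqref{eq:inv}.
\end{proposition}

\begin{proof}
Raising the horizon preserves~\eqref{eq:inv}. If the new level is empty, all vertices of finite distance are labelled, and $x$ has no labelled choice. So both exits are correct, and $D$ never exceeds $n$. An arc from an unlabelled vertex to a labelled one ends at label $D$. Hence $P$ is a shortest path from the choices of $x$ to a free vertex.

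Let $d$ and $d'$ be the distances before and after the shift. Every moved item arrives at a choice that minimises $d$. Therefore $d(v)\le 1+d(u)$ on all new arcs $(v,u)$, and so $d\le d'$. For $v\in P$ we even have $d(v)\le d(u)$ on the new arcs, which gives $d'(v)\ge d(v)+1$.

Let $L'$ be $d'$ with all values above $D$ replaced by $\infty$. We have $L\le L'$ when the while loop starts, and each update preserves this. Moreover, $Q$ always contains every occupied labelled vertex that has no arc to a smaller label. When $Q$ is empty, decreasing labels lead from any labelled $v$ to a free vertex, so $d'(v)\le L(v)$. Thus $L=L'$.
\end{proof}

Write $d_i$, $A_t(i)$ and $a_t(i)$ for the values after TSA has allocated $i$ items. By Proposition~\ref{prop:correct} they are nondecreasing in $i$. If the horizon ever reaches $j$, let $\tau_j$ be the number of items allocated at that moment, and put
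\[
U_j=\{v: d_{\tau_j}(v)\le j\le d_{m^*}(v)\}=A_j(m^*)\setminus A_{j+1}(\tau_j).
\]
Since $A_{j+1}(\tau_j)\subseteq A_j(m^*)$, we have
\begin{equation}\label{eq:U}
|U_j|=a_j(m^*)-a_{j+1}(\tau_j).
\end{equation}

\begin{lemma}\label{lem:time}
The total running time of TSA is $O\big(n+\sum_j(|U_j|+\deg U_j)\big)$, where $j$ ranges over the values taken by the horizon. In particular it is always $O(n^2)$.
\end{lemma}

\begin{proof}
The budgets sum to $O(n)$. They pay for the searches and for the unlabelled parts of the paths. Every labelled vertex on a path changes its label. It remains to pay $O(1+\deg v)$ for each change of a finite label of $v$, and for each scan of $v$ when the horizon is raised.

The finite labels of a vertex increase strictly over time. A label held during an insertion lies between the distances before and after that insertion, so a vertex that ever has label $j$ belongs to $U_j$. Each $v\in U_j$ gives up label $j$ at most once, and is scanned at most once with that label.
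\end{proof}

\subsection{Bounding the Distances}

Let
\[
f(z)=e^z-1-z,\qquad h(z)=\frac{2f(z)}{z^2}=\int_0^1 2(1-x)e^{zx}\,dx .
\]
The function $zf'(z)/f(z)$ is the mean of a Poisson variable of parameter $z$ conditioned to be at least $2$, and it has positive derivative. Equation~\eqref{eq:xi} says that it equals $k$ at $\xi^*$, or equivalently that $h(\xi^*)=2/(k-\xi^*)$. Since $\xi^*>2.1$ and $h(2.1)>2$, we get $k-1<\xi^*<k$.

For $c$ near $c^*$ define $\xi=\xi(c)$ near $\xi^*$, and then $q(c)$ and $\rho(c)$, by
\[
\xi=kc(1-e^{-\xi})^{k-1},\qquad q(c)=1-e^{-\xi},\qquad \rho(c)=\frac{(k-1)\xi}{e^\xi-1}.
\]
We have $\rho(c^*)=(k-1)(k-\xi^*)/k<1$, and the derivative of $\log c$ with respect to $\log\xi$ is $1-\rho(c)$. So $\xi(c)$ is well defined and smooth near $c^*$, with positive derivative.

We call $m$ \emph{near-critical} if $|m/n-c^*|\le\omega$, where $\omega>0$ is a small constant. We take it so small that $c^*+\omega<1$ and that $\rho(c)\le\rho$ on this range, for a constant $\rho<1$. We also put $m_0=\lceil(c^*-\omega)n\rceil$ and $\lambda=0.9(k-1)$. The following lemma collects what we need about distances.

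\begin{lemma}\label{lem:dist}
There are constants $\eta,\omega,\delta>0$ and $J,K$ such that, with probability $1-O(n^{-3})$, the following hold for all near-critical $m$. Here $q=q(m/n)$.
\begin{enumerate}
\item[(a)] $\lfloor c^*n-n^{1-\delta}\rfloor\le m^*<c^*n+n^{1-\delta}$.
\item[(b)] In any allocation of items from $H_n$, if $a_t\le\eta n$ then $a_{t+r}\le\eta n\lambda^{-r}+5$ for all $r\ge0$.
\item[(c)] If $m\le(c^*-\eps)n$ with $\eps\ge n^{-\delta}$, then every allocation of $H_m$ has $a_t\le\eta n$ for $t\ge K\log(1/\eps)$.
\item[(d)] If all items of $H_m$ except $y$ are allocated and $\mu(y)<\infty$, then $\mu(y)\le K\log n$.
\item[(e)] Let $J\le j\le\log^2n$. Every allocation of $H_m$ has $a_j\le(q+e^{-j^{1/5}})n$. If it has $a_{j+\lceil j^{3/4}\rceil}>\eta n$, then also $a_{j+1}\ge(q-e^{-j^{1/5}})n$.
\end{enumerate}
\end{lemma}

We deduce this from four lemmas about the hypergraph. The constants are chosen in the order $\eta$, $\gamma$ (from Lemma~\ref{lem:expansion}), $\omega$, $\delta$.

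\paragraph{Small sets.}

\begin{lemma}\label{lem:small}
There is $\eta>0$ such that, with probability $1-O(n^{-3})$, the hypergraph $H_n$ satisfies
\begin{enumerate}
\item[(i)] $e(S)\le\min\{|S|,\ |S|/\lambda+2\}$ whenever $|S|\le\eta n$;
\item[(ii)] $\deg(Z)\le K|Z|\log(en/|Z|)$ for every nonempty $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\le\eta n$ and $i=\lceil j/\lambda+2\rceil$. The probability that $i$ items lie inside some set of $j$ vertices is at most
\[
\binom nj\binom ni\Big(\frac jn\Big)^{ki}\le e^j(e\lambda)^i\Big(\frac jn\Big)^{(k-1)i-j}
\le\big(\lambda e^{\lambda+1}\eta^{0.1(k-1)}\big)^i\Big(\frac jn\Big)^{2\lambda}.
\]
For small $\eta$ the sum over $j$ is $O(n^{-2\lambda})=O(n^{-3})$. This gives $e(S)\le|S|/\lambda+2$, which implies $e(S)\le|S|$ when $|S|\ge3$. For $j\in\{1,2\}$, the probability that $j+1$ items lie inside some $j$ vertices is $O(n^{2j+1-k(j+1)})=O(n^{-3})$.

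If $|Z|=j$, then $\deg(Z)$ is binomial with mean $kj$. It exceeds $Kj\log(en/j)$ with probability at most $(en/j)^{-Kj}$, and a union bound gives (ii).
\end{proof}

The \emph{core} of a vertex set $S$ is what remains when we repeatedly delete a vertex of degree at most one, counting only the items inside the current set. No such deletion increases the slack. By Lemma~\ref{lem:small}(i), every set of exactly $\lfloor\eta n\rfloor$ vertices has slack at least $\eta n/3$. Consequently,
\begin{equation}\label{eq:peel}
\text{if $|S|>\eta n$ and the core of $S$ has at most $\eta n$ vertices, then }\slk(S)\ge\eta n/3 .
\end{equation}

\paragraph{Neighbourhoods and the core.}
Let $\Gamma\ge1$ be a constant bound on $c=m/n$; only Corollary~\ref{cor:matching} needs $\Gamma>1$. Put $\Lambda=4k^2\Gamma$ and $r_0=\lfloor\log n/(20\log\Lambda)\rfloor$. The \emph{ball} of radius $r$ around a vertex is the part of $H_m$ reached from it in $r$ steps, where a step passes through one item. We compare it with the random tree in which every vertex has a Poisson number of child items, with mean $kc$, and every item has $k-1$ child vertices. Balls around items are defined likewise, with a root item that has $k$ children.

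\begin{lemma}\label{lem:local}
Fix $m\le\Gamma n$ and a property of balls of radius at most $r_0$, and let $\pi$ be its probability in the tree. With probability $1-O(n^{-11})$, every ball of radius $r\le r_0+1$ around a vertex has at most $\Lambda^{r+1}\log^2n$ vertices and items, and $\pi n+O(n^{2/3})$ vertices have the property. The same count holds for items, with $\pi m$ in place of $\pi n$. The lemma remains true if the first $m'$ items are marked, and each item of the tree is marked independently with probability $m'/m$.
\end{lemma}

\begin{proof}
Expose a ball layer by layer. While fewer than $n/2$ vertices have been seen, each unexposed item meets a layer of $j$ vertices with probability at most $2kj/n$, independently of the others. By Chernoff's bound, at most $4k\Gamma\max\{j,\log^2n\}$ of them do so, except with probability $e^{-\Omega(\log^2n)}$. This proves the size bound, which is below $n^{1/10}$. Each exposure step can be coupled with the tree up to an error $O(n^{-9/10})$. So the expected count is $\pi n+O(n^{1/5})$.

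Among hypergraphs that obey the size bound, changing $i$ items changes the count by $O(in^{1/10})$. Extend the count to a function on all hypergraphs with the same Lipschitz constant and the same range of values. This changes the mean by $o(1)$, and the bounded differences inequality~\cite{McD} completes the proof. The argument is the same for items and with marks.
\end{proof}

Let $E_0$ be the set of items of $H_m$. In \emph{round} $r$ we remove from $E_{r-1}$ all items that contain a vertex of degree one in $E_{r-1}$, and call the rest $E_r$. The items of $E_\infty=\bigcap_rE_r$ are the \emph{core items}. They are the items inside the core $C$ of the whole vertex set. Put $N=|C|$ and $M=|E_\infty|$.

Let $r_1=\lfloor r_0/3\rfloor$, and let $\Ct\supseteq C$ be the set of vertices of degree at least two in $E_{r_1}$. A \emph{closure step} adds to a set every vertex $v$ that lies in an item all of whose choices other than $v$ are already in the set. Let $X_s$ be the result of $s$ closure steps applied to $\Ct$.

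\begin{lemma}\label{lem:core}
There is $\delta>0$ such that, for each near-critical $m=cn$, the following hold with probability $1-O(n^{-10})$.
\begin{enumerate}
\item[(i)] $N=e^{-\xi}f(\xi)n+O(n^{1-2\delta})$, $M=cq^kn+O(n^{1-2\delta})$ and $|\Ct\setminus C|=O(n^{1-2\delta})$.
\item[(ii)] $|E_r\setminus E_\infty|=O(\rho^rn+n^{1-2\delta})$ for all $r$, and $E_r=E_\infty$ for $r\ge K\log n$.
\item[(iii)] For all $s\le r_1$, we have $|X_s|\ge(q-\rho^s)n-O(n^{2/3})$, and every allocation of $H_m$ has $a_s\le(q+\rho^s)n+O(n^{2/3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the tree, call every vertex \emph{$0$-supported}. Call a vertex \emph{$(r+1)$-supported} if it has a child item whose children are all $r$-supported. The probabilities $w_r$ of these events satisfy $w_0=1$ and $w_{r+1}=g_c(w_r)$, where $g_c(w)=1-\exp(-kcw^{k-1})$. We have $g_c(q)=q$ and
\begin{equation}\label{eq:deriv}
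g_c'(w)=(k-1)ue^{-u}/w,\qquad u=kcw^{k-1}.
\end{equation}
This derivative decreases in both $w$ and $c$ as long as $u\ge1$, and it equals $\rho(c)$ at $w=q$. Hence $0\le w_r-q\le\rho^r$. Call a child item \emph{firm} if its children are $r$-supported for every $r$. The number $Y$ of firm child items of a vertex is Poisson with mean $\xi$.

By induction on $r$, a root item lies in $E_r$ exactly when its $k$ children are $r$-supported. It follows that, with probability $1-O(\rho^r)$, a root vertex has degree $Y\cdot\mathbf 1[Y\ge2]$ in $E_r$. Choose $\delta\le1/6$ with $\rho^{r_1}\le n^{-2\delta}$. Lemma~\ref{lem:local} gives $|E_r|=cw_r^kn+O(n^{2/3})$ for $r\le r_1$. It also shows that, up to errors $O(n^{1-2\delta})$, there are $e^{-\xi}f(\xi)n$ vertices in $\Ct$, no vertices of degree one in $E_{r_1}$, and $e^{-\xi}\xi^2n/2$ vertices of degree two in $E_{r_1}$.

Now condition on the items removed in the first $r_1$ rounds, and on the vertex degrees in $E_{r_1}$. Permuting the entries of the surviving positions does not affect those rounds, so all arrangements are equally likely. Continue the peeling one item at a time, treating the vertices of degree one in first-in, first-out order. The other $k-1$ entries of a removed item are drawn uniformly from the remaining entries. A draw creates a new vertex of degree one only if it hits a vertex of degree two. As long as at most $n^{1-\delta}$ further items have been removed, this has probability at most
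\[
\frac{e^{-\xi}\xi^2}{kcq^k}+o(1)=\frac{\rho(c)}{k-1}+o(1).
\]
So the process is dominated by a subcritical branching process with bounded offspring and $O(n^{1-2\delta})$ roots, whose generations are the rounds. With probability $1-O(n^{-10})$, that process has total size $O(n^{1-2\delta})$ and height $O(\log n)$. This proves (i) and (ii).

For (iii), suppose that $d(v)\ge s$ and that the ball of radius $s$ around $v$ is a tree. Following the items held by $v$ and by its descendants shows that $v$ is $s$-supported. Lemma~\ref{lem:local} gives the bound on $a_s$.

Finally, call a vertex of the tree \emph{$s$-anchored} if it has two firm child items, or if $s\ge1$ and it has a child item whose children are all $(s-1)$-anchored. A vertex with two firm child items lies in $\Ct$, so an $s$-anchored vertex lies in $X_s$. Start at the root, and descend through the firm child item whenever there is exactly one. The expected number of vertices reached at depth $s$ that again have exactly one is $\xi e^{-\xi}\rho(c)^s\le\rho^s$. If there is none and the root has a firm child item, the root is $s$-anchored. This happens with probability at least $q-\rho^s$. Membership in $X_s$ is decided by the ball of radius $r_1+s+1\le r_0$, so Lemma~\ref{lem:local} applies.
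\end{proof}

By (i), $M/N=\xi f'(\xi)/(kf(\xi))+O(n^{-2\delta})$. The main term equals $1$ at $c=c^*$ and has positive derivative in $c$. Therefore
\begin{equation}\label{eq:NM}
\slk(C)=N-M=\Theta(1)\,(c^*-c)\,n+O(n^{1-2\delta}),
\end{equation}
where the factor $\Theta(1)$ is positive.

\paragraph{Expansion of the core.}
For $T\subseteq C$, define the \emph{excess}
\[
\exc(T)=\#\{\text{core items meeting }T\}-|T|=\slk(C\setminus T)-\slk(C).
\]
Let $\comp(T)$ be the number of components of the incidence graph between $T$ and the core items that meet $T$. The excess need not be proportional to $|T|$, because the core contains long paths of vertices of degree two. The next lemma says that a set of small excess must fall into many pieces.

\begin{lemma}\label{lem:expansion}
There is $\gamma>0$ such that, if $\omega$ is small enough, then with probability $1-O(n^{-3})$ the following holds for all near-critical $m$. Every $T\subseteq C$ with $|T|\ge K\log n$ and $|C\setminus T|>\eta n$ has $\exc(T)>0$, and
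\[
\exc(T)\ge\gamma|T|\qquad\text{or}\qquad \comp(T)\ge\frac{\gamma|T|}{\log(en/|T|)} .
\]
\end{lemma}

\begin{proof}
A \emph{subcore} is a pair $(S,I)$, where $S\subseteq C$ and $I$ is a set of core items inside $S$ in which every vertex of $S$ has degree at least two. For a subcore put $t=N-|S|$ and $s=M-|I|$. Let $p\ge2t$ be the number of positions of core items that lie in $C\setminus S$. We claim that, for each $m$, with probability $1-O(n^{-10})$ every subcore with $|S|>\eta n$, $t\ge K\log n$ and $t\le s\le(1+\gamma)t$ satisfies
\begin{equation}\label{eq:claim}
t+s-p>\kappa,\qquad\text{where }\kappa=\frac{\gamma t}{\log(en/t)} .
\end{equation}

\emph{Step 1: an inequality.} Put $b=k-2$. For $0\le\alpha\le1$ and $a>0$ let
\[
\psi(\alpha,a)=b\,\frac{1-\alpha}{\alpha}\log(1-\alpha)+(1-\alpha)a+\log\frac{h(\alpha a)}{h(\xi^*)}+b\log\frac{\xi^*}{a},
\]
extended by continuity at $\alpha=0$ and $\alpha=1$. This function is convex in $\alpha$. Indeed, its first term equals $b\big(-1+\sum_{i\ge1}\alpha^i/(i(i+1))\big)$, and $\log h$ is convex by the integral formula for $h$. Also $\psi(1,\xi^*)=0$. We check that $\psi(0,b)$, $\psi(\frac12,b)$ and $\psi(\frac12,\xi^*)$ are negative. For $k=3,4$ the rounded values are
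\[
\begin{array}{c|cccc}
k&\xi^*&\psi(0,b)&\psi(\frac12,b)&\psi(\frac12,\xi^*)\\\hline
3&2.1491&-0.090&-0.109&-0.082\\
4&3.5935&-0.421&-0.445&-0.488
\end{array}
\]
For $k\ge5$ we have $\xi^*>4.8$, and so $\log h(\xi^*)>2.3$. Moreover $b<\xi^*<b+2$, and $\log h(\xi^*/2)\le\frac12\log h(\xi^*)$. Hence
\begin{align*}
\psi(0,b)&<b\log(1+2/b)-2.3<0,\\
\psi(\tfrac12,b)&<b\log(1+2/b)-0.19b-1.15<0,\\
\psi(\tfrac12,\xi^*)&<-0.69b+(b+2)/2-1.15<0 .
\end{align*}
In the middle line one checks $b=3,4$ directly, and uses $b\log(1+2/b)<2$ for $b\ge5$. Now take $a=b$ when $\alpha\le\frac12$, and $a=\xi^*$ otherwise. By convexity there is $c_0=c_0(k,\eta)>0$ with
\begin{equation}\label{eq:psi}
\psi(\alpha,a)\le-c_0\qquad\text{for }0\le\alpha\le1-\eta .
\end{equation}

\emph{Step 2: proof of the claim.} Condition on $C$ and on the items outside the core, and assume Lemma~\ref{lem:core}(i). The core is then a uniformly random map from $kM$ positions to $C$ that hits every vertex at least twice. The number of such maps is $(kM)!\,[z^{kM}]f(z)^N$. Let $\zeta=\xi^*+O(\omega)$ solve $\zeta f'(\zeta)/f(\zeta)=kM/N$. The local limit theorem for conditioned Poisson variables gives
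\[
[z^{kM}]f(z)^N=\Omega(N^{-1/2})\,f(\zeta)^N\zeta^{-kM}.
\]
Fix $S$ and $I$. If~\eqref{eq:claim} fails, then $p\ge2t+p_0$, where $p_0=\max\{0,s-t-\kappa\}$. For any $z>0$ and $\theta\ge1$, the number of maps for which $(S,I)$ is a subcore with $p\ge 2t+p_0$ is at most
\[
(kM-ks)!\,\frac{f(\zeta)^{N-t}}{\zeta^{kM-ks}}\ \cdot\ (ks)!\,\frac{f(\theta z)^t\,e^{(N-t)z}}{\theta^{2t+p_0}\,z^{ks}} .
\]
The first factor bounds the ways to fill the positions of $I$. The second bounds the ways to fill the other $ks$ positions, which must hit every vertex of $C\setminus S$ at least twice.

Let $\Phi(x)=-x\log x-(1-x)\log(1-x)$ and $\alpha=t/N\le1-\eta$. There are $\binom Nt\binom Ms$ pairs $(S,I)$, and $\binom Ms/\binom{kM}{ks}\le(kM+1)e^{-(k-1)M\Phi(s/M)}$. So the logarithm of the expected number of violating subcores with these $t$ and $s$ is at most
\[
N\Phi(\alpha)-(k-1)M\Phi(s/M)+(N-t)z+t\log\frac{h(\theta z)}{h(\zeta)}+(ks-2t)\log\frac\zeta z-p_0\log\theta+O(\log n).
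\]
We have $s/t=1+O(\gamma)$ and $M/N=1+O(\omega)$. For small $\gamma$ and $\omega$, uniformly in $\alpha\le1-\eta$, this gives
\[
M\Phi(s/M)=N\Phi(\alpha)+(s-t)\log(1/\alpha)+O((\gamma+\omega)t).
\]
Take $z=\alpha a$ with $a$ as in~\eqref{eq:psi}. The bound becomes
\[
t\,\psi(\alpha,a)+t\log\frac{h(\theta z)}{h(z)}+\Big[(s-t)\log\frac1\alpha-p_0\log\theta\Big]+O\big((\gamma+\omega)t+\log n\big).
\]
Now take $\theta=\max\{1,\beta/\alpha\}$, where $\beta=\min\{1,c_0/(4k)\}$. Since $(\log h)'\le1$, the second term is at most $a\beta t\le c_0t/4$. The bracket is at most
\[
\kappa\log(1/\alpha)+p_0\log(1/\beta)\le\gamma t\,(1+\log(1/\beta)).
\]
For small $\gamma$ and $\omega$ the total is at most $-c_0t/2+O(\log n)$. Summing over $s$ and over $t\ge K\log n$ proves the claim.

\emph{Step 3: from subcores to sets.} Assume Lemmas~\ref{lem:small} and~\ref{lem:core} and the claim for all near-critical $m$. We may assume $\gamma\le\eta/6$ and, by~\eqref{eq:NM}, $|N-M|\le\eta n/6$. Let $T$ be as in the lemma, and let $S$ be the core of $C\setminus T$. If $|S|\le\eta n$, then~\eqref{eq:peel} gives $\exc(T)\ge\eta n/6\ge\gamma|T|$.

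Otherwise put $T'=C\setminus S\supseteq T$. Then $\exc(T')\le\exc(T)$. Also $\comp(T')\le\comp(T)$, because each peeled vertex shares a core item with $T$ or with a vertex peeled earlier. Since $x/\log(en/x)$ is increasing, it suffices to treat $T'$. Let $I$ be the set of all items inside $S$. Then $(S,I)$ is a subcore with $s-t=\exc(T')$.

Suppose that $s\le t$. As long as $s<t$, delete one item from $I$ and peel again, one vertex at a time. A deletion raises $s-t$ by one, and peeling does not raise it. Throughout, $\slk(S)\le|S|-|I|\le N-M\le\eta n/6$, so $|S|$ never falls to $\lfloor\eta n\rfloor$. We therefore end at a subcore with $|S|>\eta n$ and $s=t\ge K\log n$. As $p\ge2t$, this contradicts~\eqref{eq:claim}.

Hence $\exc(T')>0$. If $\exc(T')<\gamma t$, then~\eqref{eq:claim} applies. The incidence graph of $T'$ has $t+s$ nodes and $p$ edges, so it has at least $t+s-p>\kappa$ components.
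\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
Assume the conclusions of Lemmas~\ref{lem:small}, \ref{lem:core} and~\ref{lem:expansion} for all near-critical $m$.

(a) If $m\ge c^*n+n^{1-\delta}$, then $\slk(C)<0$ by~\eqref{eq:NM}. Let $m\le c^*n-n^{1-\delta}$, and suppose that some set has negative slack. Then so does its core $S\subseteq C$, and $|S|>\eta n$ by Lemma~\ref{lem:small}(i). Lemma~\ref{lem:expansion} gives $\exc(C\setminus S)\ge-K\log n$. Thus $\slk(S)\ge\slk(C)-K\log n>0$, a contradiction.

(b) Every vertex of $A_{t+1}$ holds an item inside $A_t$, so
\begin{equation}\label{eq:level}
a_{t+1}\le e(A_t)=a_t-\slk(A_t).
\end{equation}
If $a_t\le\eta n$, this gives $a_{t+1}\le a_t/\lambda+2$. Iterating proves (b).

For the remaining parts, fix an allocation of all items of $H_m$ except at most one item $y$. Let $T_j=C\setminus A_j$. Call a vertex of $C$ a \emph{hole} if it holds no core item. Let $\varphi$ be the number of holes, and $\varphi_j$ the number of holes in $T_j$.

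\emph{Holes are near free vertices.} Let $x$ be an item removed in round $r$, and let $v_x$ be a vertex of $x$ of degree one in $E_{r-1}$. We show by induction on $r$ that $d(v_x)\le r-1$ unless $v_x$ holds $x$. This is clear if $v_x$ is free. If it holds $x'\ne x$, then $x'$ was removed in a round $r'<r$. Both items lie in $E_{r'-1}$, so $v_{x'}\ne v_x$. Hence $d(v_x)\le1+d(v_{x'})\le r'$, as required.

No $v_x$ lies in $C$. So a hole that holds an item removed in round $r$ has distance at most $r$, and
\begin{equation}\label{eq:holes}
\varphi-\varphi_j\le|E_{j-1}\setminus E_\infty|\qquad(j\ge1).
\end{equation}
In particular, all holes have distance at most some $R=O(\log n)$. If $y$ is not a core item, then $\mu(y)\le R$ as well.

\emph{Growth of $T_j$.} Suppose that $y$ does not meet $T_j$. Then $T_{j+1}$ consists of $\varphi_{j+1}$ holes and of the locations of the core items that meet $T_j$. Thus
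\[
|T_{j+1}|-|T_j|=\varphi_{j+1}+\exc(T_j).
\]
Following decreasing distances connects each vertex of $T_j$ to a hole in $T_j$, so $\comp(T_j)\le\varphi_j$. As long as $|T_j|\ge K\log n$ and $|C\setminus T_j|>\eta n$, Lemma~\ref{lem:expansion} therefore gives
\begin{equation}\label{eq:growth}
|T_{j+1}|-|T_j|\ge\max\Big\{\varphi_j,\ \frac{\gamma|T_j|}{\log(en/|T_j|)}\Big\}.
\end{equation}
If $\varphi\ge1$ and $|T_j|>(\varphi/\gamma)\log(en/\varphi)$, the second alternative of that lemma is impossible, and the increase is at least $\gamma|T_j|$.

Once $|C\setminus T_j|\le\eta n$, the core of $A_j$ has at most $\eta n$ vertices. By~\eqref{eq:peel} and~\eqref{eq:level}, we then reach $a_t\le\eta n$ within $O(1)$ further levels. We obtain two conclusions, valid as long as $y$ does not meet the sets involved.
\begin{itemize}
\item[(G1)] If $|T_j|\ge K\log n$ and $\varphi_j\ge\varphi/2>0$, then $a_t\le\eta n$ for some $t=j+O(\log(en/\varphi))$. Indeed, $O(\log(en/\varphi))$ increases of at least $\varphi/2$ bring $|T_j|$ above $(\varphi/\gamma)\log(en/\varphi)$, and the growth is geometric from there.
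\item[(G2)] If $|T_j|\ge\beta n\ge K\log n$, then $a_t\le\eta n$ for some $t=j+O(\log^2(e/\beta))$. This follows from the second term in~\eqref{eq:growth}.
\end{itemize}

(c) Here $\varphi=N-M=\Omega(\eps n)$ by~\eqref{eq:NM}. By~\eqref{eq:holes} and Lemma~\ref{lem:core}(ii), $\varphi_j\ge\varphi/2$ for some $j=O(\log(1/\eps))$. Now apply (G1).

(d) We may assume that $y$ is a core item and $\mu(y)>R$. A shortest path from a choice of $y$ to a free vertex stays in $C$ until it meets a hole. So $\varphi\ge1$, and $C$ contains a vertex of every distance from $R$ to $\mu(y)$. For $j=R+\lceil K\log n\rceil$ we thus have $\mu(y)<j$, or else $|T_j|\ge K\log n$ and $\varphi_j=\varphi$. The item $y$ does not meet $T_t$ for $t\le\mu(y)$. By (G1) and (b), there is $t=O(\log n)$ such that $\mu(y)<t$ or $a_t\le5$. In the latter case no finite distance exceeds $t+4$.

(e) Put $s=\lfloor j^{1/4}\rfloor$ and $\beta=e^{-j^{1/3}}$. The upper bound follows from $a_j\le a_s$ and Lemma~\ref{lem:core}(iii). Suppose now that $a_{j+\lceil j^{3/4}\rceil}>\eta n$. Since $s+1+O(j^{2/3})\le j^{3/4}$ for large $j$, (G2) shows that $|T_{j+s+1}|<\beta n$. So the set $W=T_{j+s+1}\cup(\Ct\setminus C)$ has at most $2\beta n$ vertices. By Lemma~\ref{lem:small}(ii), applied $s$ times, at most $2\beta n(Kj^{1/3})^s\le ne^{-j^{1/4}}$ vertices lie within $s$ steps of $W$.

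If an allocated item contains a vertex $v$ of finite distance, it contains another vertex of distance at most $d(v)+1$. This is the item's location if that is not $v$, and otherwise it is the next vertex on a shortest path from $v$. Tracing back the closure steps, every $v\in X_s$ with $d(v)\le j$ lies within $s$ steps of a vertex of $\Ct$ of distance at most $j+s$. That vertex belongs to $W$. Hence $a_{j+1}\ge|X_s|-ne^{-j^{1/4}}$, and Lemma~\ref{lem:core}(iii) completes the proof.
\end{proof}

\subsection{Proofs of the Main Results}

We assume the conclusions of Lemmas~\ref{lem:dist} and~\ref{lem:small}, except where we estimate further probabilities.

\begin{proof}[Proof of Theorem~\ref{thm:lsa}]
As long as an allocation exists, the item $y$ without a location has $\mu(y)\le n-1$. LSA selects a vertex of label at most $\mu(y)$ and increases that label. So a vertex $v$ is selected at most $\min\{d(v),n\}$ times, where $d$ refers to the final allocation. The number of moves is therefore at most $\sum_{t=1}^na_t$.

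If $m_0\le m\le c^*n-n^{1-\delta}$, this sum is $O(n\log(2/\eps))$ by Lemma~\ref{lem:dist}(b,c). In particular, the first $m_0$ items take $O(n)$ moves, which settles all smaller $m$.

In the remaining range, $\log(2/\eps)=\Omega(\log n)$. After the first $m_0$ items, Lemma~\ref{lem:dist}(d) shows that only labels up to $K\log n$ are selected. So each vertex is selected $O(\log n)$ more times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness is Proposition~\ref{prop:correct}. We first show that $\mu(x_i)\le K'\log n$ on arrival, for all $i\le m^*$ and a constant $K'$. For $i\ge m_0$ this is Lemma~\ref{lem:dist}(d). For smaller $i$, Lemma~\ref{lem:dist}(b,c) gives $a_t(i-1)\le a_t(m_0)\le5$ for some $t=O(\log n)$, so no finite distance exceeds $t+4$. This proves the bound on the number of items moved.

The horizon is raised to $j$ only while an item with $\mu\ge j$ is being inserted. So any value $j>K'\log n$ is reached during the final, failing insertion. For these $j$ the sets $U_j=\{v:d_{m^*}(v)=j\}$ are disjoint, and they contribute $O(n)$ in Lemma~\ref{lem:time}. So do the values of $j$ below any constant. Fix $j$ between a large constant and $K'\log n$. With $K$ from Lemma~\ref{lem:dist}, put
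\[
\eps_j=\max\{n^{-\delta},\ e^{-j/(2K)}\},\qquad m_j=\lfloor(c^*-\eps_j)n\rfloor,\qquad j^+=j+\lceil j^{3/4}\rceil .
\]
Then $\eps_j=e^{-\Omega(j)}$. Lemma~\ref{lem:dist}(a,c) gives
\begin{equation}\label{eq:mj}
m_j\le m^*,\qquad m^*+1\le m_j+3\eps_jn,\qquad a_{\lceil j/2\rceil}(m_j)\le\eta n .
\end{equation}

\emph{The cost of the searches at horizon $j-1$.} Each item searches at most once at this horizon. Let $\mu_i$ be the value of $\mu(x_i)$ on arrival. The search of $x_i$ expands no vertex if $\mu_i<j$, and otherwise expands at most
\[
\min\{n,\ 3(k-1)^{\mu_i-j+1}\}
\]
vertices. Let $Y_i$ denote this bound, with $Y_i=0$ if $\mu_i<j$.

Call an allocation \emph{$t$-shallow} if $a_{t+r}\le\eta n\lambda^{-r}+5$ for all $r\ge0$. Put $t_i=\lceil j/2\rceil$ for $i\le m_j$, and $t_i=j^+$ for $m_j<i\le m_j+3\eps_jn$. For these $i$, let $Y_i'=Y_i$ if the first $i-1$ items have been allocated and their allocation is $t_i$-shallow. Let $Y_i'=0$ otherwise.

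This condition depends only on $x_1,\dots,x_{i-1}$. When it holds, the conditional probability of $\mu_i\ge t_i+r$ is at most $(\lambda^{-r}+5/n)^k$. Note that $\lambda^k>(k-1)^2$. Summing over $r\le\log_\lambda n$, and using $Y_i\le n$ for larger $r$, we get
\[
\mathbb E\big[Y_i'^{\,2}\mid x_1,\dots,x_{i-1}\big]=O\big((k-1)^{2(t_i-j)}+n^{2-k}\big).
\]
The sum of these bounds over $i$ is
\[
O\big(n2^{-j}+\eps_jn(k-1)^{2j^{3/4}}+1\big)\le ne^{-\kappa j}
\]
for a constant $\kappa>0$. Since the $Y_i'$ are integers, the same quantity bounds the sum of their conditional means. Chebyshev's inequality, applied to the martingale obtained by subtracting these means, yields
\[
\mathbb P\Big(\sum_iY_i'\ge\frac n{j^2}\Big)\le\frac{4j^4e^{-\kappa j}}{n}.
\]
The sum over $j$ is $O(1/n)$. We may therefore assume that $\sum_iY_i'<n/j^2$ for every $j$ in our range.

\emph{The size of $U_j$.} Suppose that the horizon reaches $j$. We claim that $a_{j^+}(\tau_j)>\eta n$. If not, then by monotonicity and Lemma~\ref{lem:dist}(b), all allocations up to time $\tau_j$ are $j^+$-shallow. By~\eqref{eq:mj}, those up to time $m_j$ are even $\lceil j/2\rceil$-shallow. Thus $Y_i=Y_i'$ for all $i\le\tau_j+1$. But then the budget $\lceil n/j^2\rceil$ of horizon $j-1$ cannot have been used up, a contradiction.

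The claim and~\eqref{eq:mj} imply $\tau_j>m_j$. So $\tau_j$ is near-critical, and $m^*-\tau_j\le3\eps_jn$. We apply the upper bound of Lemma~\ref{lem:dist}(e) at time $m^*$, and the lower bound at time $\tau_j$. By~\eqref{eq:U},
\[
|U_j|\le\big(q(m^*/n)-q(\tau_j/n)+2e^{-j^{1/5}}\big)n=O\big(ne^{-j^{1/5}}\big).
\]
Lemma~\ref{lem:small}(ii) gives $\deg(U_j)=O(nje^{-j^{1/5}})$. Both bounds are summable over $j$, so by Lemma~\ref{lem:time} the running time is $O(n)$ with probability $1-O(1/n)$. Since it is always $O(n^2)$, its expectation is $O(n)$ as well.
\end{proof}

We finish with maximum matchings. Regard the items and the locations as the two sides of a random $k$-left regular bipartite graph. Khosla and Anand~\cite{KA} obtain linear time for fixed densities below $c^*$. The following offline result has no such restriction. Its proof uses the two reduction rules of Karp and Sipser~\cite{KS}. It also uses the fact that a maximum matching in a bipartite graph with $E$ edges can be computed deterministically in time $E^{1+o(1)}$~\cite{vdB}.

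\begin{corollary}\label{cor:matching}
Fix $k\ge3$ and $\Gamma\ge1$. For every $m\le\Gamma n$, a maximum matching between $x_1,\dots,x_m$ and the $n$ locations can be found in time $O(n)$, with probability $1-O(1/n)$ and in expectation. The constants depend only on $k$ and $\Gamma$.
\end{corollary}

\begin{proof}
Run TSA. If $m\le m^*$ we are done. Otherwise compute $Z=\{v:d_{m^*}(v)=\infty\}$, and apply closure steps in $H_m$ until they stop, obtaining a set $X$. Every vertex of $X$ has its own item inside $X$: the item it holds if it lies in $Z$, and the item that added it otherwise. Some maximum matching contains all these pairs, so we delete $X$ and the items inside $X$. Next we repeatedly delete a vertex of degree at most one, matching it to its item and deleting that item if it has one. This also preserves optimality. All of this takes time $O(n)$.

Let $P$ be the set of remaining vertices. We solve the remaining instance by~\cite{vdB}. The total time is always $O(n^2)$, and degrees are $O(\log^2n)$ by Lemma~\ref{lem:local}. It therefore suffices to show that $|P|\le n^{1-\Omega(1)}$ with probability $1-O(1/n)$.

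The vertices reachable from the choices of $x_{m^*+1}$ form a subset of $Z$ with negative slack in $H_{m^*+1}$. The core $S$ of this subset also has negative slack, so $|S|>\eta n$. The core $C$ of $H_{m^*+1}$ has slack at least $-1$, because $H_{m^*}$ has an allocation. Hence $\exc(C\setminus S)\le0$, and Lemma~\ref{lem:expansion} gives $|C\setminus S|<K\log n$. Let $\Ct_0$ be the set $\Ct$ of $H_{m_0}$. The core of $H_{m_0}$ is contained in $C$, so $|\Ct_0\setminus Z|=O(n^{1-2\delta})$.

Let $r=\lfloor\delta'\log n\rfloor$ for a small constant $\delta'>0$, and let $X'$ be the result of $2r$ closure steps in $H_m$ applied to $\Ct_0$. Every vertex of $X'\setminus X$ lies within $2r$ steps of $\Ct_0\setminus Z$. By the bound on balls in Lemma~\ref{lem:local}, $|X'\setminus X|\le n^{1-\delta}$.

Every remaining item lies inside $P\cup X$, and every vertex of $P$ has degree at least two in the remaining items. Together with the items assigned to $X$, this shows that a vertex of $P$ is $r$-supported whenever its ball of radius $r$ is a tree. By Lemma~\ref{lem:local}, with the first $m_0$ items marked, it remains to show that the root of the tree is $r$-supported but outside $X'$ with probability $n^{-\Omega(1)}$.

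Say that a vertex has property $0$ if it is $r$-anchored using marked items only. Say that it has property $i+1$ if it has a child item whose children all have property $i$. A root with property $r$ is $r$-supported and lies in $X'$. The probabilities $w_i'$ of these properties satisfy
\[
w_0'\ge q_0-\rho^r,\qquad w_{i+1}'=g_{m/n}(w_i'),\qquad\text{where }q_0=q(m_0/n).
\]
By~\eqref{eq:deriv}, for all $c\ge m_0/n$ the function $g_c$ has derivative at most $\rho+o(1)$ on $[q_0-\rho^r,1]$. It maps this interval into itself, since $g_c(q_0)\ge q_0$. The probability in question is therefore at most $w_r-w_r'\le(\rho+o(1))^r=n^{-\Omega(1)}$.
\end{proof}

All our results also hold when the $k$ choices of an item are required to be distinct. This amounts to conditioning the first $O(n)$ items on an event of probability $\Omega(1)$.

\section{Conclusions and Outlook}

A cuckoo table with $k\ge3$ choices can be filled online, up to the last item for which an allocation exists, in linear total time. The distance to the threshold does not enter the bound. The algorithm that achieves this uses more auxiliary memory than LSA, since it stores for each location the items that have chosen it. Without these lists, LSA loses at most a factor $O(\log(1/\eps))$, and never more than $O(\log n)$.

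We have not determined whether this factor is really present for LSA. Our bound on the time of TSA is amortised, and a single insertion that raises the horizon can take long. Corollary~\ref{cor:matching} is offline above the threshold, and it relies there on a general flow algorithm for a subproblem of sublinear size. An elementary online version would be welcome, as would an extension of Theorem~\ref{thm:main} to locations that hold several items.

\end{document}
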